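\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide,amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\dsum}{\sideset{}{'}\sum}

\begin{document}
\title{Chern numbers and nodal curves on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the Chern numbers of the Hilbert scheme of $n$ points on a K3 surface through virtual counts of nodal curves whose nodes satisfy a linear equivalence. The formula comes from localizing the tangent bundle of a compactified Jacobian on the fixed loci of the tori attached to the nodes. We deduce a continuous family of inequalities among the Chern numbers. In particular, for every $n$, all monomial symmetric functions of hook shape in the negatives of the squared Chern roots have positive integral. This is a partial result on the positivity problem for hyperk\"ahler Chern numbers, which we do not settle in full.
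\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the signs of the Chern numbers of the Hilbert scheme $S^{[n]}$ of a K3 surface. We deform $S^{[n]}$ to a compactified Jacobian, and decompose its tangent bundle along the fixed loci of the tori which act on the singular fibres. This turns the Chern numbers into intersection numbers on Severi varieties, whose leading terms count curves and therefore have a sign.

Let us recall the problem. If $X$ is a compact hyperk\"ahler manifold of dimension $2n$, with Chern roots $\pm x_1,\dots,\pm x_n$, set $y_j=-x_j^2$. Then $c_{2k}$ is the $k$-th elementary symmetric function of the $y_j$, and $(-1)^k(2k)!\ch_{2k}/2$ is their $k$-th power sum. Computations in low dimension \cite{EGL,NW} led Nieper-Wi{\ss}kirchen to ask whether all monomials of top degree in the even Chern classes have positive integral. The same is asked of the monomials in the classes $(-1)^k\ch_{2k}$. Both statements would follow from
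\begin{equation}\label{problem}
\int_X m_\lambda(y_1,\dots,y_n)>0\qquad\text{for all partitions $\lambda$ of $n$},
\end{equation}
where $m_\lambda$ is the monomial symmetric function; see the last section of \cite{OSV} for this circle of questions.

Oberdieck, Song and Voisin \cite{OSV} determined the sign of the Chern character monomials for generalized Kummer varieties. For $S^{[n]}$ they computed $\int\ch_{2n}$, which gives \eqref{problem} for $\lambda=(n)$. At the other extreme, $\lambda=(1^n)$, one has the Euler characteristic. Inequalities for Segre classes of general hyperk\"ahler manifolds appear in \cite{FWWZ}.

To describe our results, let $X$ be deformation equivalent to $S^{[n]}$. For $1\le r\le n$ put $d=n-r$ and
\begin{equation}\label{defQ}
Q_r(a_1,\dots,a_r)=\sum_{k_1+\dots+k_r=d}\ \prod_{i=1}^r\frac{a_i^{2k_i}}{(2k_i)!}\ \int_X\dsum_{j_1,\dots,j_r} y_{j_1}^{k_1+1}\cdots y_{j_r}^{k_r+1},
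\end{equation}
where $k_i\geq 0$ and a primed sum runs over pairwise distinct indices. The coefficients of $Q_r$ are positive multiples of the numbers \eqref{problem} for the partitions with $r$ parts. We prove that \emph{$Q_r$ is nonnegative on $\R^r$, and that \eqref{problem} holds for every hook $\lambda=(k,1^{n-k})$} (Theorem \ref{main}). The reason is that $2^rQ_r(a)$ is the leading term of the virtual number of $r$-nodal curves on $S$ such that $\sum a_i(p_i-q_i)\sim0$ on the normalization, where $p_i,q_i$ lie over the $i$-th node (Theorem \ref{formula}).

This falls short of \eqref{problem}, since a nonnegative polynomial may have negative coefficients. Nieper-Wi{\ss}kirchen's question itself remains open, even for $S^{[n]}$.

For $r=n$ our formula is Beauville's count of rational curves \cite{Be}. For $a=0$ it produces the expansion of the $\chi_y$-genus which occurs in the Katz--Klemm--Vafa formula \cite{KKV}. The estimate of supports on which it rests adapts an argument of Arinkin \cite{Ar}. Fourier transforms on compactified Jacobians have also been applied to the perverse filtration \cite{MSY}, to the perversity of Chern classes \cite{Gh}, and to Abel--Jacobi cycles \cite{BMP}.

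\section{Compactified Jacobians of curves on a K3 surface}

Let $n\ge2$, and let $(S,L)$ be a very general complex polarized K3 surface with $\Pic S=\Z L$ and $L^2=2n-2$. The curves $C_b$ of the linear system $B=|L|\simeq\PP^n$ are integral, of arithmetic genus $n$. We write $\nu\colon\tilde C_b\to C_b$ for the normalization and put $\delta(b)=n-g(\tilde C_b)$.

Let $\pi\colon X\to B$ be the moduli space of torsion-free sheaves of rank one and degree zero on these curves. It is a smooth projective variety, deformation equivalent to $S^{[n]}$ \cite{Muk,Yo}, and $\pi$ is flat \cite{AIK}. The line bundles form an open subset $J\subset X$. This is a smooth commutative group scheme over $B$, and it acts on $X$. We denote its zero section by $e\colon B\to J$ and its Lie algebra by $\mathfrak j$.

\subsection{The nodal fibres}\label{nodal}
Let $B^\circ\subset B$ be the open set of curves with at most nodes. We use the following theorem of Chen \cite{Ch1,Ch2}; see also \cite{DS} for the dimension bound.
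\begin{itemize}
\item[(C)] The curves of geometric genus $d$ form a subset of $B$ of dimension at most $d$. Those among them which are not in $B^\circ$ form a subset of dimension less than $d$, which is empty if $d=0$.
\end{itemize}

The local structure of $X$ over $B^\circ$ is well known \cite{AK,CKV}. The nodes of a curve can be smoothed independently in $B$. Hence $B^\circ$ is covered by \'etale maps $U\to B^\circ$, which we call \emph{charts}, with the following properties. The bundles $\mathfrak j$ and $T_U$ are trivial. The singular curves are parametrized by smooth transversal divisors $\Delta_j=\{t_j=0\}$, each carrying one node with smoothing parameter $t_j$. The two branches $p_j,q_j$ of this node are labelled.

Changing the gluing of a line bundle at the $j$-th node gives a subgroup $\C^\ast$ of $J|_{\Delta_j}$. Its fixed locus $Z_j\subset X_U$ consists of the sheaves which are not locally free at that node. For a set of indices $I$ put $Z_I=\bigcap_{j\in I}Z_j$ and $\Delta_I=\bigcap_{j\in I}\Delta_j$. Near a point lying on exactly those $Z_j$ with $j\in I$, the map $\pi$ is the product of a smooth map and the maps
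\begin{equation}\label{uv}
t_j=u_jv_j,\qquad j\in I,
\end{equation}
and $Z_j=\{u_j=v_j=0\}$. So the $Z_j$ are smooth of codimension two and meet transversally. The Hessian of $t_j$ splits the normal bundle of $Z_j$ into two isotropic lines,
\begin{equation}\label{normal}
N_{Z_j}=W_j\oplus W_j^{-1}.
\end{equation}

By direct image, $Z_I\to\Delta_I$ is identified with a relative compactified Jacobian of the curves $C'$ obtained by normalizing the nodes in $I$. If $\cF'$ is a universal sheaf on one of its fibres, then on that fibre
\begin{equation}\label{W}
W_j\simeq\cF'_{p_j}\otimes(\cF'_{q_j})^{-1},\qquad j\in I.
\end{equation}
Indeed, let $\nu_j$ be the normalization of the $j$-th node alone. One branch of $\pi^{-1}(\Delta_j)$ along $Z_j$ consists of the kernels of the surjections $\nu_{j\ast}G\to G_{p_j}\oplus G_{q_j}\to\C$ close to the projection onto $G_{p_j}$. The normal direction to $Z_j$ in this branch is $\operatorname{Hom}(G_{q_j},G_{p_j})$.

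\subsection{The Fourier transform}
Writing $\mathcal D$ for the determinant of cohomology, the expression
$$\cP_{(M,F)}=\mathcal D(M\otimes F)\otimes\mathcal D(M)^{-1}\otimes\mathcal D(F)^{-1}\otimes\mathcal D(\cO)$$
defines a line bundle on $J\times_BX$, trivial along $e(B)\times_BX$. Let $M=\cO(\sum n_is_i)\in J_b$, where the $s_i$ are smooth points of $C_b$. The restriction of $\cP$ to $\{M\}\times X_b$ is
\begin{equation}\label{PM}
\cP_M\simeq\bigotimes\nolimits_i\cF_{s_i}^{\otimes n_i},
\end{equation}
where $\cF$ is a universal sheaf on $C_b\times X_b$. We need three properties.
\begin{itemize}
\item[(P1)] The pullback of $\cP_M$ by the action $J_b\times X_b\to X_b$ is $\cP_M|_{J_b}\boxtimes\cP_M$.
\item[(P2)] The pullback of $\cP_M$ by an Abel--Jacobi map $C_b^{\rm sm}\to J_b$ is $M|_{C_b^{\rm sm}}$.
\item[(P3)] If $M$ is nontrivial, all cohomology groups of $\cP_M$ vanish.
\end{itemize}
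The first two follow from \eqref{PM}. The third is Arinkin's theorem \cite{Ar}, which holds for every integral projective curve with planar singularities.

For a coherent sheaf $E$ on $X$ we set $\Phi(E)=Rp_{J\ast}(\cP\otimes p_X^\ast E)$, where $p_J,p_X$ are the projections of $J\times_BX$. This is a bounded complex on $J$ with coherent cohomology. Its formation commutes with \'etale base change, and $Le^\ast\Phi(E)\simeq R\pi_\ast E$.

\subsection{Action of the Jacobian}
A local section of $J$ acts on $X$ by translation. The differential of the translation at a point of $X_b$ depends only on the 1-jet of the section at $b$. These 1-jets form a smooth group scheme $\cJ\to B$, which is an extension of $J$ by the vector bundle $\Omega_B\otimes\mathfrak j$. It acts on $X$ through $J$, and $T_X$ is $\cJ$-equivariant. So are the sheaves $\cO_{Z_I}$ and the splitting \eqref{normal}. From now on ``equivariant'' refers to $\cJ$.

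\begin{prop}\label{support}
Let $E$ be an equivariant coherent sheaf on $X$, or on $X_U$ for a chart $U$. For every $b$, the support of $\Phi(E)$ meets $J_b$ in dimension at most $\delta(b)$.
\end{prop}
\begin{proof}
The derived fibre of $\Phi(E)$ at $M\in J_b$ is $R\Gamma(X_b,Li_b^\ast E\otimes\cP_M)$, where $i_b$ is the inclusion of $X_b$. If $M$ is in the support, then $V=H^i(X_b,E'\otimes\cP_M)\neq0$ for some $i$ and some cohomology sheaf $E'$ of $Li_b^\ast E$. The sheaf $E'$ is $\cJ_b$-equivariant.

Let $m\colon\cJ_b\times X_b\to X_b$ be the action and $\rho\colon\cJ_b\to J_b$ the projection. We compute the $i$-th direct image on $\cJ_b$ of $m^\ast(E'\otimes\cP_M)$ in two ways. The automorphism $(g,x)\mapsto(g,gx)$ identifies it with $V\otimes\cO$. Equivariance and (P1) identify it with $V\otimes\rho^\ast\cP_M$. Taking determinants, $\rho^\ast\cP_M^{\otimes k}$ is trivial for $k=\dim V$.

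As $\rho$ is a bundle of affine spaces, $\rho^\ast$ is injective on Picard groups. By (P2), $M^{\otimes k}$ is then trivial on $C_b^{\rm sm}$. So $\nu^\ast M^{\otimes k}$ is represented by a divisor supported over the singular points, and $\nu^\ast M$ lies in a fixed countable subset of $\Pic^0\tilde C_b$. The image of the support under $\nu^\ast$ is constructible and countable, hence finite. The fibres of $\nu^\ast$ have dimension $\delta(b)$.
\end{proof}

By (C), the support of $\Phi(E)$ has dimension at most $n$, and its part over $B\setminus B^\circ$ has dimension less than $n$. Let $\cyc(E)$ be the alternating sum of the $n$-dimensional cycles of the cohomology sheaves of $\Phi(E)$. It is additive in exact sequences of equivariant sheaves. It has no component over $B\setminus B^\circ$, so \emph{it is determined by its restrictions to the charts}.

\begin{corol}\label{chi}
For an equivariant coherent sheaf $E$ on $X$ one has $\chi(X,E)=\deg e^\ast\cyc(E)$.
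\end{corol}
\begin{proof}
The variety $J$ is smooth and quasi-projective of dimension $2n$. In its rational Chow ring, $\ch_k\Phi(E)=0$ for $k<n$, and $\ch_n\Phi(E)=\cyc(E)$. Apply the Riemann--Roch theorem on $B$ to $Le^\ast\Phi(E)\simeq R\pi_\ast E$.
\end{proof}

\section{Chern numbers}

We now compute $\cyc$ for the bundles built from $T_X$, and then estimate the resulting intersection numbers.

\subsection{Decomposition along the fixed loci}
We work in the Grothendieck group of equivariant coherent sheaves, tensored with $\C$. Products are given by alternating sums of Tor sheaves. Let $\psi^aT_X$ be the trace of a cyclic permutation of order $a$ on $T_X^{\otimes a}$, that is, the sum of its eigenbundles weighted by the eigenvalues. This is the Adams operation \cite{At}, with Chern character $\sum_j2\cosh(ax_j)$.

For a Laurent polynomial $\phi$ with $\phi(w)=\phi(w^{-1})$, put $\hat\phi=(2-w-w^{-1})\phi$. Define a virtual equivariant bundle $A(\phi)$, linear in $\phi$, by
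$$A(\phi)=2n-\psi^aT_X\qquad\text{if}\quad\hat\phi=2-w^a-w^{-a},\quad a\geq1.$$
Then define recursively
\begin{equation}\label{rec}
A(\phi_1,\dots,\phi_r,\phi)=A(\phi_1,\dots,\phi_r)A(\phi)-\sum_{i=1}^rA(\phi_1,\dots,\phi_i\hat\phi,\dots,\phi_r).
\end{equation}
By induction on $r$,
\begin{equation}\label{chA}
\ch A(\phi_1,\dots,\phi_r)=\dsum_{j_1,\dots,j_r}\ \prod_{i=1}^r\hat\phi_i(\exp x_{j_i}).
\end{equation}

\begin{prop}\label{decomp}
Over a chart one has
$$A(\phi_1,\dots,\phi_r)=\dsum_{j_1,\dots,j_r}\iota_{I\ast}\prod_{i=1}^r\phi_i(W_{j_i}),$$
where the indices run over the nodes, $I=\{j_1,\dots,j_r\}$, and $\iota_I$ is the inclusion of $Z_I$.
\end{prop}
\begin{proof}
By \eqref{uv}, the cokernel of $d\pi$ is $\bigoplus_j\cO_{Z_j}$. The infinitesimal action $\pi^\ast\mathfrak j\to\ker d\pi$ is a map of reflexive sheaves. It is an isomorphism on $J_U$, whose complement has codimension at least two, and hence everywhere. So the equivariant complex
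$$\mathcal M=[\,\pi^\ast\mathfrak j\to T_X\to\pi^\ast T_U\,],$$
placed in degrees $-2,-1,0$, resolves $\bigoplus_j\cO_{Z_j}$. Its outer terms are equivariantly trivial of rank $n$.

As in Nori's proof of the Riemann--Roch theorem \cite{No}, we compute the trace of the cyclic permutation on $\mathcal M^{\otimes a}$ in two ways. On the terms of the complex only the summands $(\mathcal M^i)^{\otimes a}$ contribute, and they give $2n-\psi^aT_X$.

The cohomology of $\mathcal M^{\otimes a}$ is the sum, over all sequences $(j_1,\dots,j_a)$, of the multiple Tor sheaves of $\cO_{Z_{j_1}},\dots,\cO_{Z_{j_a}}$. Only constant sequences contribute to the trace. For these, the $i$-th Tor is canonically $\Lambda^i(N_{Z_j}^\ast\otimes\C^a/\C)$, with the permutation action on $\C^a/\C$. The contribution of $Z_j$ is therefore the direct image of
$$\prod_{\zeta^a=1,\ \zeta\ne1}(1-\zeta W_j)(1-\zeta W_j^{-1}).$$
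This is $\phi(W_j)$ for $\hat\phi=2-w^a-w^{-a}$, which proves the case $r=1$.

Now multiply a class $\iota_{I\ast}V$ by $\iota_{j\ast}\phi(W_j)$. If $j\notin I$, transversality gives $\iota_{I\cup\{j\}\ast}(V\phi(W_j))$. If $j\in I$, the higher Tor sheaves contribute the factor $\sum_i(-1)^i\Lambda^iN^\ast_{Z_j}=2-W_j-W_j^{-1}$, and the product is $\iota_{I\ast}(V\hat\phi(W_j))$. So the right-hand side of the statement also satisfies \eqref{rec}.
\end{proof}

\subsection{The localization formula}
Fix $1\le r\le n$ and $d=n-r$. Let $B_r$ parametrize the curves of $B^\circ$ with exactly $r$ nodes, together with an ordering of the nodes and of the two branches $p_i,q_i$ at each of them. It is smooth of dimension $d$. For $a\in\Z^r$, the line bundles $M$ such that
$$\nu^\ast M\simeq\cO\Bigl(\sum\nolimits_ia_i(p_i-q_i)\Bigr)$$
form a $(\C^\ast)^r$-torsor over $B_r$. Pushing it forward to $J$ and taking closures, we obtain an effective $n$-cycle $\Lambda_a$. We put
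$$I_r(a)=\deg e^\ast\Lambda_a.$$
This is the virtual number of labelled $r$-nodal curves with $\sum a_i(p_i-q_i)\sim0$.

\begin{thm}\label{formula}
One has
$$I_r(a)=(-1)^d\,2^r\int_X\td(X)\dsum_{j_1,\dots,j_r}\ \prod_{i=1}^r(2-2\cosh x_{j_i})\cosh(a_ix_{j_i}).$$
In particular $I_r$ is a polynomial of degree at most $2d$, whose part of degree $2d$ is $2^rQ_r$.
\end{thm}
\begin{proof}
In a chart, let $E$ be the line bundle $\bigotimes_iW_{j_i}^{a_i}$ on $Z_I$, where $I=\{j_1,\dots,j_r\}$. For $M\in J|_{\Delta_I}$, let $M'$ be the pullback of $M$ to the partial normalization $C'$, twisted by $\sum a_i(p_{j_i}-q_{j_i})$. The locus $\Gamma$ where $M'$ is trivial is a $(\C^\ast)^r$-torsor over $\Delta_I$.

By \eqref{W} and \eqref{PM}, the restriction of $\cP_M\otimes E$ to a fibre of $Z_I\to\Delta_I$ is the bundle $\cP_{M'}$ of the curve $C'$. As $Z_I\to\Delta_I$ is flat, (P3) shows that $\Phi(E)$ is supported on $\Gamma$.

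Over a dense open subset of $\Delta_I$ the curve $C'$ is smooth of genus $d$. The direct image of the Poincar\'e bundle of an abelian scheme of relative dimension $d$ is a line bundle on the zero section, placed in degree $d$ \cite[\S13]{Mum}. Since the map $M\mapsto M'$ is smooth, we get $\cyc(E)=(-1)^d[\Gamma]$.

Take $\phi_i=w^{a_i}+w^{-a_i}$ in Proposition \ref{decomp}. The sum over $(j_1,\dots,j_r)$ accounts for the orderings of the nodes, and the signs of the exponents account for the orderings of the branches. Hence $\cyc A(\phi_1,\dots,\phi_r)=(-1)^d\Lambda_a$ on every chart, and so on $J$. The formula follows from Corollary \ref{chi}, \eqref{chA} and the Riemann--Roch theorem on $X$. For the last assertion, expand $2-2\cosh x=y-y^2/12+\cdots$ and $\cosh(ax)=\sum_k(-1)^ka^{2k}y^k/(2k)!$.
\end{proof}

\subsection{Intersections with the zero section}
The zero section does not move in $J$, and $I_r(a)$ can be negative. We show that the negative contributions have lower order in $a$.

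Let $h$ denote the hyperplane class of $B$ and its pullbacks. Fix a very ample class $H$ on $X$ such that the ideal sheaf of $e(B)$, twisted by $H$, is globally generated. For an effective $n$-cycle $\Lambda$ on $J$, let $\bar\Lambda$ be its closure in $X$. Let $s(\Lambda)$ be the number of points of $e(B)$ at which some local analytic branch of $\Lambda$ has an isolated intersection with $e(B)$.

\begin{prop}\label{moving}
There is a constant $c$ such that, for every effective $n$-cycle $\Lambda$ on $J$,
$$\deg e^\ast\Lambda\ \ge\ s(\Lambda)-c\sum_{k=1}^n\bar\Lambda\cdot H^{n-k}h^k .$$
\end{prop}
\begin{proof}
We may assume that $\Lambda$ is a variety. We use deformation to the normal cone \cite[Ch.~5--6]{Fu}. Blow up $e(B)\times\{\infty\}$ in $X\times\PP^1$. The exceptional divisor $D$ is the bundle of lines $\PP(\mathfrak j\oplus\cO)$. If $F$ is a fibre over $\PP^1$, the class $\eta=H+F-D$ is globally generated. It restricts to $H$ on a general fibre, and to $\xi+lh$ on $D$, where $\xi=c_1(\cO_D(1))$ and $e^\ast H=lh$.

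The limit of $\bar\Lambda$ over $\infty$ is the sum of an effective cycle and of the projective completion $K\subset D$ of the normal cone of $\Lambda\cap e(B)$ in $\Lambda$. Since $\eta$ and $h$ are nef,
$$0\le K\cdot\eta^{n-k}h^k\le\bar\Lambda\cdot H^{n-k}h^k.$$
For each point counted by $s(\Lambda)$, the whole fibre of $D$ over that point is a component of $K$. Thus $K\cdot\eta^n\ge s(\Lambda)$. Finally, the Chern classes of $\mathfrak j$ are multiples of powers of $h$, so
$$\deg e^\ast\Lambda=K\cdot c_n(\mathfrak j\otimes\cO_D(1))=K\cdot\Bigl(\eta^n+\sum_{k\ge1}\kappa_k\eta^{n-k}h^k\Bigr)$$
with constants $\kappa_k$ independent of $\Lambda$.
\end{proof}

\begin{prop}\label{growth}
Let $d\ge1$, and fix $a\in\Z^r$. As $N$ runs through the powers of $2$,
$$2^rQ_r(a)\ \ge\ \limsup_N\ N^{-2d}s(\Lambda_{Na}).$$
\end{prop}
\begin{proof}
By Theorem \ref{formula} and Proposition \ref{moving}, it suffices to show that $\bar\Lambda_{Na}\cdot H^{n-k}h^k=O(N^{2d-2})$ for $k\ge1$. Let $Y$ be a dense affine open subset of a component of $B_r$, embedded in an affine space. Let $\mathcal A\to Y$ be the Jacobian of the normalized curves, with the section $\alpha=\sum a_i(p_i-q_i)$.

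After shrinking $Y$, we may embed $\mathcal A$ in $Y\times\PP^m$ by a symmetric line bundle which is normally generated on the generic fibre. Doubling is then given by quartic forms with coefficients in $\cO(Y)$. If a section has polynomial coordinates of degree at most $q$, its double has coordinates of degree at most $4q+c'$, with $c'$ fixed. So $N\alpha$ has coordinates of degree $O(N^2)$.

The $(\C^\ast)^r$-torsor $J_Y\to\mathcal A$ is trivial over each member of a finite Zariski open cover. The part of $\Lambda_{Na}$ coming from $Y$ is thus the image cycle of a rational map $Y\times(\C^\ast)^r\dashrightarrow X$. This map is the composition of $(b,\tau)\mapsto(N\alpha(b),\tau)$ with one of finitely many maps given by fixed polynomials. In the embedding of $X$ by $H$, its coordinates have degree $O(N^2)$ in $b$ and bounded degree in $\tau$. Its composition with $\pi$ depends neither on $N$ nor on $\tau$.

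Cut by $n-k$ general members of $|H|$ and $k$ general members of $|h|$. The resulting points are isolated zeros of the pulled-back equations on $\bar Y\times\PP^r$, where $\bar Y$ is the projective closure of $Y$. Let $h_1,h_2$ be the hyperplane classes of the two factors. By B\'ezout's inequality, the number of these points is at most a constant times
$$h_1^k\,(N^2h_1+h_2)^{n-k}=O(N^{2(d-k)}),$$
because $h_1^{d+1}=0$.
\end{proof}

\subsection{Curves with a torsion node}
For strict inequalities we need many curves on which $p_1-q_1$ is torsion. We find them near a rational curve. For an $n$-nodal rational curve, choose a coordinate $z$ on the normalization with $z(p_1)=0$ and $z(q_1)=\infty$. Consider the cross-ratios $\theta_j=z(p_j)/z(q_j)$, for $2\le j\le n$.

\begin{prop}\label{cross}
The very general surface $S$ can be chosen so that $|L|$ contains an $n$-nodal rational curve with $|\theta_j|\ne1$ for all $j\geq2$.
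\end{prop}
\begin{proof}
We use a stable map of the type considered in \cite{BL}. Let $S_0$ be an elliptic K3 surface with a section $\Sigma$ and two nodal fibres $F_1,F_2$, and let $L$ be the class of $\Sigma+nF_1$. Attach to $\Sigma$ the normalization $R$ of $F_1$. Attach also a chain of $n-1$ consecutive components of the universal cover of $F_2$. This gives an unramified stable map $f_0\colon D_0\to S_0$ of genus zero and class $L$. Its normal sheaf is $\omega_{D_0}$, which has no sections, so $f_0$ is rigid.

Over the $20$-dimensional deformation space of $S_0$, the space of stable maps has dimension at least $19$ at $f_0$. It lies over the $19$-dimensional deformation space of $(S_0,L)$ (cf.~\cite{BHT}). By rigidity, an irreducible germ $\mathcal U$ of it maps finitely onto the latter. By (C), outside a proper analytic subset of $\mathcal U$ the maps are normalizations of $n$-nodal rational curves. We call first the node which is close to the node of $F_1$. On a connected finite cover of this open set all the branches can be labelled, and the $\theta_j$ become holomorphic functions.

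Over a neighbourhood of any point of $F_1\setminus\Sigma$, the map $f_0$ is an embedding or has a single transversal double point. Both conditions are stable under deformation. So, as we approach $f_0$, the points $p_j,q_j$ with $j\ge2$ have no limit point in $R\setminus\Sigma$.

Normalize $z$ to be $1$ on a section through a general point of $\Sigma$. Then $z$ tends to the map which is an isomorphism on $R$ and equals $1$ on the rest of $D_0$. Hence $\theta_j\to1$. But $\theta_j\neq1$, as $p_j\ne q_j$. So each $\theta_j$ is nonconstant, and $|\theta_j|\ne1$ for all $j$ on a dense open set. This set contains points lying over very general surfaces.
\end{proof}

\begin{prop}\label{torsion}
Let $S$ be as in Proposition \ref{cross}, let $d\ge1$, and let $a=(1,0,\dots,0)$. There is $c>0$ such that $s(\Lambda_{Na})\ge cN^{2d}$ for all large $N$.
\end{prop}
\begin{proof}
Keep the first $r$ nodes of the rational curve and smooth the others. This gives a polydisc with coordinates $t_j=\exp(2\pi iz_j)$, for $r<j\le n$. On the curves normalized at the first $r$ nodes, let $\omega_j$ be the differentials dual to the vanishing cycles. The period matrix has the form $\operatorname{diag}(z_j)+\sigma(t)$, where $\sigma$ is holomorphic at $t=0$ \cite[Ch.~III]{Fay}. The integrals $w_j(t)=\int_{q_1}^{p_1}\omega_j$ are holomorphic at $0$, and $\exp(2\pi iw_j(0))=\theta_j^{\pm1}$. Hence $\operatorname{Im}w_j(0)\ne0$.

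The Betti coordinates $\beta,\gamma\in\R^d$ of $p_1-q_1$ (see \cite{ACZ}) are the continuous functions of $z$ defined by $w=\beta+(\operatorname{diag}(z_j)+\sigma)\gamma$. One has $N(p_1-q_1)\sim0$ if and only if $(\beta,\gamma)\in N^{-1}\Z^{2d}$. When all $\gamma_j\neq0$, the defining equation reads
\begin{equation}\label{fixed}
z_j=\bigl(w_j(t)-\beta_j-(\sigma(t)\gamma)_j\bigr)/\gamma_j .
\end{equation}

Let $(\beta,\gamma)$ range over the box in which $0<\beta_j<1$, $\epsilon<|\gamma_j|<2\epsilon$, and $\gamma_j$ has the sign of $\operatorname{Im}w_j(0)$. Put $\kappa=\frac14\min_j|\operatorname{Im}w_j(0)|$. For a small fixed $\epsilon$, the right-hand side of \eqref{fixed} maps the closed convex region $\{\operatorname{Im}z_j\ge\kappa/\epsilon\text{ for all }j\}$ into its interior. Its derivative is $O(\epsilon^{-1}\exp(-2\pi\kappa/\epsilon))$, so it is a contraction. Thus \eqref{fixed} has a unique solution $z(\beta,\gamma)$ in this region, and the solution depends continuously and injectively on $(\beta,\gamma)$.

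Shrink the box so that $z\mapsto t$ is injective on its image. For large $N$ the box contains at least $cN^{2d}$ points of $N^{-1}\Z^{2d}$. They give distinct curves, and by uniqueness each is an isolated solution of $N(p_1-q_1)\sim0$ in $B_r$. Each is therefore counted by $s(\Lambda_{Na})$.
\end{proof}

We can now state the positivity theorem.

\begin{thm}\label{main}
Let $X$ be deformation equivalent to the Hilbert scheme of $n$ points on a K3 surface. Then $Q_r(a)\ge0$ for all $1\le r\le n$ and all $a\in\R^r$. Moreover
$$\int_Xm_{(k,1^{n-k})}(y_1,\dots,y_n)>0\qquad\text{for all }1\le k\le n.$$
\end{thm}
\begin{proof}
For $r=n$, and for $k=1$, the assertion is the positivity of the Euler characteristic of $S^{[n]}$. This covers $n=1$. Otherwise $d\geq1$, and by deformation invariance we may use the compactified Jacobian attached to the surface of Proposition \ref{cross}.

Proposition \ref{growth} gives $Q_r\ge0$ on $\Z^r$, hence on $\R^r$ by homogeneity and continuity. Together with Proposition \ref{torsion} it gives
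$$0<Q_r(1,0,\dots,0)=\frac{(r-1)!}{(2d)!}\int_Xm_{(d+1,1^{r-1})}(y).$$
\end{proof}

\subsection{Some consequences}
In terms of Chern classes, the statement on hooks says that all the tails of Newton's identity have a strict sign.

\begin{corol}
For $1\le k\le n$ one has
$$(-1)^k\sum_{i=k}^n(2i)!\int_X\ch_{2i}\,c_{2n-2i}>0,\qquad\text{and hence}\qquad(-1)^k\int_X\ch_{2k}\,c_{2n-2k}>0 .$$
\end{corol}
\begin{proof}
The first expression equals $2\int m_{(k,1^{n-k})}$ for $k\ge2$, and $2n\int c_{2n}$ for $k=1$. For $k<n$ the second inequality is obtained by adding the first ones for $k$ and $k+1$. For $k=n$ the two inequalities coincide.
\end{proof}

The inequalities $Q_r\geq 0$ involve all partitions, and they determine the sign of a family of genera.

\begin{corol}
Let $\mu\ne0$ be a positive measure on $\R$ with finite moments, and consider the power series $G(y)=1+y\int\cosh(a\sqrt y)\,d\mu(a)$. Then
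$$\int_X\prod_{j=1}^nG(y_j)\ \ge\ \mu(\R)^n\int_Xc_{2n}>0 .$$
\end{corol}
\begin{proof}
The left-hand side is $\sum_{r=1}^n\frac1{r!}\int_{\R^r}Q_r\,d\mu^{\otimes r}$, and the middle expression is the term $r=n$.
\end{proof}

For instance, $d\mu=\frac12(1-a)^2da$ on $[0,1]$ gives $G=\sinh\sqrt y/\sqrt y$, so that $(-1)^n\int_X\td(X)^{-1/2}>0$. Here $\log G$ has coefficients of both signs, so the inequality would not follow from the signs of the Chern character monomials alone.

\section*{Appendix. Comparison with classical counts}

We check Theorem \ref{formula} against known numbers for $n=2,3$, using the Chern numbers listed in \cite{EGL}. These checks are not used in the proofs. For $d=1$ the number $-I_r(0)/(2^rr!)$ should be the degree of the Hodge bundle on the family of genus one curves. Each rational curve gives $n$ nodal members of this family, so that degree is $\frac n{12}\int c_{2n}$.

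(i) $n=2$. Here $c_2^2=828$ and $c_4=324$, so $\int m_{(2)}=180$ and
$$I_1(a)=180a^2-108 .$$
The Hodge degree is $54$, in agreement with $I_1(0)=-2\cdot54$. The relation $p_1\sim q_1$ forces the node to become a cusp. The surface is a double plane, and the cuspidal curves correspond to the flexes of the branch sextic. There are $72$ of these, and $I_1(1)=72$.

(ii) $n=3$. Here $c_2c_4=14720$ and $c_6=3200$, so $\int m_{(2,1)}=5120$ and
$$I_2(a_1,a_2)=10240\,(a_1^2+a_2^2)-6400 .$$
The Hodge degree is $800$, in agreement with $I_2(0,0)=-8\cdot800$. A general quartic surface has, classically, $1920$ plane sections with a cusp and a node. The node has two labellings, and indeed $I_2(1,0)=2\cdot1920$.

\end{document}
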